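\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\tv}{\mathsf{TV}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\title{Truthful Generative Models for Every Hereditary Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
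\maketitle

\begin{abstract}
A generative model of a huge object is \emph{truthful} if everything it generates satisfies a prescribed global property exactly. Hu, Livni-Navon and Reingold (CCC 2023) learn truthful models for several counting constraints. We show that truthful learning is possible for \emph{every hereditary property} of graphs, directed graphs, hypergraphs and other relational structures, with or without a vertex order. Our learner receives samples from an exponential-size object that has the property, and a weak agnostic learner for a class of distinguishers. For any constant error it runs in polynomial time and outputs a circuit for a single object that has the property and is indistinguishable from the target. When the forbidden patterns have bounded size, it does not need to be told the property.

The same method shows that every hereditary property can be repaired locally and exactly, with a number of queries polynomial in the cost of testing it. Austin and Tao proved that local repair fails for directed graphs and hypergraphs under rules that treat all vertices alike. We show that access to the vertex order removes this obstruction. As a consequence, for hereditary graph and hypergraph properties, the black-box cost of truthfulness is polynomially related to the query complexity of testing.
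\end{abstract}

\tableofcontents

\section{Introduction}

Hu, Livni-Navon and Reingold \cite{HLR} proposed to judge a generative model of a huge object by two criteria. The model should be \emph{indistinguishable} from the object to a given class of tests. It should also be \emph{truthful} in the sense of Goldreich, Goldwasser and Nussboim \cite{GGN}: whatever it generates should share a specified global property with the object.

The first criterion is well understood for dense objects. The complexity-theoretic regularity lemma \cite{TTV} and its algorithmic versions \cite{HKRR} give an efficient predictor for the entries, and one samples the entries independently from it. Independent sampling, however, destroys global structure. Suppose the target is the complete bipartite graph on a random bipartition of $N$ vertices. Small circuits that see one entry cannot tell it from the predictor $1/2$. The target has no triangles, while the resulting model has $\Theta(N^3)$ of them. A truthful model must avoid every triangle, although it has only $\poly(\log N)$ time to decide each edge.

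\subsection{Overall Goal: Truthfulness for General Global Properties}

The stated aim of \cite{HLR} is a systematic theory of learning and implementing such models. That work enforces the support size of a function and certain degree constraints on a graph, through constructions designed for those constraints. It leaves open which other properties can be enforced, and at what cost.

We answer both questions for \emph{hereditary} properties, those closed under deleting vertices. Examples are triangle-free, $3$-colorable, perfect and interval graphs, acyclic digraphs, partial and linear orders, clique-free hypergraphs, and square matrices that avoid a family of submatrices. More generally, every universal first-order theory in a finite relational language defines a hereditary property.

We also allow stronger distinguishers. Those fooled in \cite{HLR} see one random entry. Ours see $k$ random vertices, with their names and the entire structure induced on them, for any constant $k$.

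\subsection{Our Results}

\subsubsection*{Truthful Learning for Every Hereditary Property}

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]
Fix a hereditary property $\cP$ and an error $\varepsilon>0$. Let $\cD$ be a class of distinguishers with an efficient weak agnostic learner. Given samples from an object $G^*\in\cP$ on $N$ vertices, one can compute in time $\poly(\log N)$ a circuit for an object $H$ that always lies in $\cP$ and, with high probability, is $\varepsilon$-indistinguishable from $G^*$ w.r.t.\ $\cD$.
\end{theorem}

The model is a single object, and it needs neither a random oracle nor a cryptographic assumption. In particular, the regularity lemma of \cite{TTV} holds inside every hereditary property (Corollary~\ref{cor:ttv}).

\subsubsection*{Learning Without Knowing the Property}

\begin{theorem}[Informal statement of Theorem~\ref{thm:unknown}]
Fix $\ell$. From random $\ell$-vertex substructures of an arbitrary target, one can efficiently learn an indistinguishable object in which every $\ell$-vertex pattern is one that occurred in the samples.
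\end{theorem}

This object inherits, all at once, every property of the target that is defined by forbidden patterns on at most $\ell$ vertices.

\subsubsection*{Exact Local Repair at Polynomial Cost}

Let $q_\cP(\varepsilon)$ be the number of random vertices needed to test $\cP$ at distance $\varepsilon$.

\begin{theorem}[Informal statement of Theorem~\ref{thm:repair}]
Every hereditary $\cP$ has a randomized rule that turns any sufficiently large structure $X$ into some $H\in\cP$ with $\E\dist(X,H)\le\dist(X,\cP)+O(\varepsilon)$. Each entry of $H$ is computed from $\poly(q_\cP(\varepsilon)/\varepsilon)$ nonadaptive queries to $X$.
\end{theorem}

Thus every hereditary hypergraph property can be repaired almost optimally in linear time. The counterexamples of Austin and Tao \cite{AT} do not apply, because our rule sees the order and the approximate positions of the vertices.

\subsubsection*{Impossibility Results}

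Theorem~\ref{thm:cost} shows that, for hereditary graph and hypergraph properties, the number of black-box calls needed to fool one distinguisher truthfully is polynomially related to $q_\cP$. It is polynomial in $1/\varepsilon$ for colorability and superpolynomial for triangle-freeness. The running time of a black-box learner cannot in general be polynomial in $1/\varepsilon$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$ (Theorem~\ref{thm:np}).

Our algorithms are efficient for fixed $\cP$, $k$ and $\varepsilon$, and they contain finite tables that depend on these choices. All results concern the dense setting. Exact support size is not hereditary, so they complement the theorem of \cite{HLR} on that constraint.

\subsubsection*{Techniques}

We attach a label to each small set of vertices and compute an entry from the labels of its subsets by a finite table. The table is \emph{safe} if its output lies in $\cP$ for all labels whatsoever. Safety gives truthfulness however badly the labels were learned.

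The central step is Lemma~\ref{lem:safe}. It concerns labels drawn level by level, independently given the lower levels. If a table is close to $\cP$ on such labels, then it is close to a safe table \emph{on the same labels}. The proof uses infinite arrays and structural Ramsey theory, but it does not enlarge the labels, so these tools contribute nothing to the query bound. An entropy argument then shows that polynomially many random reference vertices give labels that are almost of this form.

\subsection{Related Work}

Hereditary properties are testable for graphs \cite{AS08}, hypergraphs \cite{RS}, relational structures \cite{AT}, and ordered graphs and matrices \cite{ABF}. Towsner \cite{Tow} proved a removal lemma for ordered hypergraphs. We need testability for ordered hypergraphs with infinitely many forbidden patterns, and we derive it from our lemmas by a limit argument in the style of \cite{ES,AT}.

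The closest work on repair is \cite{AT}. It proves qualitative local repairability for hereditary properties of undirected graphs and for monotone or partite hypergraph properties, and gives counterexamples for directed graphs and $3$-uniform hypergraphs. Local filters were introduced independently by Saks and Seshadhri \cite{SS}. Safe tables are relatives of approximate homomorphisms \cite{FZ} and of palettes in extremal hypergraph theory \cite{Lam}. Carenini and Seth \cite{CS} recently showed that the distance to a testable graph property can be \emph{estimated} with polynomial loss. Like them, we use a tester to certify that a candidate is close to $\cP$. We must in addition produce an exact member of $\cP$, in every arity.

Several ingredients are borrowed. Regularizing a hypergraph by random vertices is due to Ishigami \cite{Ish}, and is combined with exchangeable arrays in \cite{AT}. Our entropy argument is a layered form of the pinning lemma \cite{Mon,RT}. The learner uses agnostic boosting \cite{KK,Fel} and the energy increment familiar from regularity and multicalibration \cite{TTV,HKRR}. Casacuberta et al.\ \cite{CGK} showed that multiaccuracy, the form of indistinguishability with single entries and no global property, already requires agnostic learning.

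\section{Preliminaries}

\paragraph{Structures.}
Fix an arity $r\ge1$, a finite alphabet $\Sigma$ with $|\Sigma|\ge2$, and $k\ge r$. Constants hidden by $O(\cdot)$ depend only on $k$ and $|\Sigma|$. A \emph{structure} on a finite ordered set $V$ is a map $G:\binom Vr\to\Sigma$. For $K\subseteq V$, let $G[K]$ be its restriction to $K$. We identify structures that differ by an order-preserving bijection. The distance $\dist(G,H)$ is the fraction of $r$-sets on which $G$ and $H$ differ.

A class $\cP$ is \emph{hereditary} if it is closed under restriction. We assume that it has members of every size. It is \emph{symmetric} if it is also closed under reordering the vertices. A function $f:V^r\to\Sigma_0$ is encoded by giving each $r$-set $e$ the value $f|_{e^r}$. Consistency of these values is hereditary, so directed graphs, matrices and relational structures are all covered.

\paragraph{Indistinguishability.}
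A \emph{sample} from a structure $G$ on $[N]$ is a pair $(K,G[K])$, where $K$ is a uniform $k$-set. Let $\Pi$ be the set of structures on $[k]$ and let $\lambda=|\Pi|$. For $f,g:\binom{[N]}k\to\mathbb R^\Pi$, put $\ip fg=\E_K\sum_{F\in\Pi}f(K)_Fg(K)_F$ and $\|f\|^2=\ip ff$. Let $p_G(K)$ be the indicator vector of $G[K]$.

A distinguisher $D$ accepts $(K,F)$ with probability $a_D(K)_F$. A structure $H$ is \emph{$\varepsilon$-indistinguishable} from $G$ w.r.t.\ $\cD$ if $|\ip{a_D}{p_G-p_H}|\le\varepsilon$ for all $D\in\cD$. For a \emph{model}, that is, a random $H$, we replace $p_H$ by $\E p_H$. A model is \emph{truthful} if it is supported on $\cP$.

\paragraph{Auditors.}
Let $\cC=\{y\in\mathbb R^\Pi:\sum_Fy_F=0,\ \|y\|_1\le2\}$ be the set of differences of probability vectors. It is convex and symmetric, and its members satisfy $\|y\|_\infty\le1$ and $\|y\|_2^2\le2$.

\begin{definition}[Auditor]
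An \emph{$(\varepsilon,\gamma)$-auditor} for $\cD$ receives independent samples $(K,\rho(K))$ of an arbitrary function $\rho:\binom{[N]}k\to\cC$. It outputs a circuit $g:\binom{[N]}k\to[-1,1]^\Pi$, called a \emph{hypothesis}. If $|\ip{a_D}\rho|>\varepsilon$ for some $D\in\cD$, then $\ip g\rho\ge\gamma$ with probability at least $2/3$.
\end{definition}

For single binary entries this is a weak agnostic learner under the uniform distribution, which is the role auditors play in \cite{HLR}. We suppress the routine rounding of real arithmetic.

\paragraph{Testers.}
Let $q_\cP(\varepsilon)$ be the least $q\ge r$ with the following property. For all large $n$, some randomized test sees $X[K]$ for a uniform $q$-set $K\subseteq[n]$, accepts with probability at least $2/3$ if $X\in\cP$, and accepts with probability at most $1/3$ if $\dist(X,\cP)>\varepsilon$. The test may depend on $n$. Theorem~\ref{thm:test} shows that $q_\cP(\varepsilon)$ is finite.

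For symmetric $\cP$, any adaptive tester with $c\ge1$ queries gives $q_\cP(\varepsilon)\le rc$ \cite{GT}. Indeed, after a random relabeling, the vertices it touches form a uniform sequence of distinct vertices.

\paragraph{Buckets.}
Split an ordered set into consecutive \emph{buckets} $V_1<\dots<V_B$. A set $T$ is \emph{transversal} if it meets each bucket at most once, and $b(T)\subseteq[B]$ is the set of buckets it meets. A \emph{row} has one vertex in every bucket. On $[N]$ we always use the buckets $\{v:(i-1)N/B<v\le iN/B\}$. A \emph{stratified $j$-set} is a uniform $j$-subset of a uniform row.

\begin{claim}\label{cl:strat}
If $j\le B$ and $N\ge B^2$, then a stratified $j$-set is within total variation distance $2j^2/B$ of a uniform $j$-subset of $[N]$.
\end{claim}
\begin{proof}
Drawing a uniform bucket and then a uniform vertex in it is within $B/(2N)$ of drawing a uniform vertex. Take $j$ independent draws of each kind. Conditioning the first on distinct buckets, and the second on distinct vertices, changes each law by at most $j^2/(2B)$.
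\end{proof}

\paragraph{Safe Tables.}
Fix finite nonempty label sets $Z_S$ for $S\subseteq[B]$ with $|S|\le r$. A \emph{labelled set} $M$ is a finite ordered set, split into $B$ possibly empty buckets, with a label $M(T)\in Z_{b(T)}$ on every transversal $T$ of size at most $r$. This includes $T=\emptyset$. The \emph{type} of an $r$-set $e$ records the buckets of its vertices and the labels of its transversal subsets, indexed by position in $e$.

\begin{definition}[Safe table]
A \emph{table} $\Phi$ maps types to $\Sigma$. Applying it to all $r$-sets of $M$ gives a structure $\Phi[M]$. The table is \emph{safe} if $\Phi[M]\in\cP$ for every labelled set $M$.
\end{definition}

By Ramsey's theorem, some constant table is safe.

We write $z_{\subseteq S}=(z_I)_{I\subseteq S}$, and similarly $z_{\subsetneq S}$. A \emph{product law} $\kappa$ consists of conditional distributions $\kappa_S(\cdot\mid z_{\subsetneq S})$ on $Z_S$. It is \emph{positive} if they all have full support. It generates a random labelled set $\bM_n$ with $n$ vertices per bucket: labels are drawn in order of set size, independently given the smaller ones, using $\kappa_{b(T)}$ for $T$. We identify the vertex set of $\bM_1$ with $[B]$.

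\paragraph{Classical Tools.}
A \emph{box} of side $m$ in $[n]^B$ is a product of $B$ sets of size $m$.
\begin{enumerate}
\item[(T1)] \cite{Erd} Given $B,m$ and $\theta>0$, for large $n$ every subset of $[n]^B$ of density at least $\theta$ contains a box of side $m$.
\item[(T2)] (Product Ramsey theorem \cite{GRS}) Color the boxes of side $m$ in $[n]^B$ with a fixed number of colors. For large $n$, some box of side $2m$ has all its sub-boxes of side $m$ colored alike.
\item[(T3)] \cite{AH,NR} Consider finite ordered sets equipped with a fixed finite number of uniform hypergraphs. For every such system $M$ there is a system $C$ such that each coloring $\binom Cr\to\Sigma$ admits an induced ordered copy of $M$ in which the color of an $r$-set depends only on the ordered system it induces.
\item[(T4)] (Ryll-Nardzewski; see \cite[Chapter 1]{Kal}) An infinite random sequence in a Borel space that has the same law as each of its subsequences is exchangeable.
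\item[(T5)] (Aldous--Hoover; see \cite[Chapter 7]{Kal}) Let $\xi_T$ be independent and uniform in $[0,1]$. An array $X(T)$ with values in a Borel space, indexed by subsets of $\bN$ of bounded size and invariant in law under permutations of $\bN$, has the law of $(f_{|T|}(\xi_{\subseteq T}))_T$ for some measurable $f_j$. The elements of $T$ may be listed in any order. An array indexed by transversal subsets of $[B]\times\bN$ that is \emph{separately exchangeable}, meaning invariant under permuting each bucket, has the law of $(f_{b(T)}(\xi_{\subseteq T}))_T$.
\end{enumerate}
The last statement is usually given for arrays indexed by rows. To deduce our version, assign to each row the values on its subsets. Two rows meeting exactly in $T$ give conditionally independent copies of $X(T)$ given $\xi_{\subseteq T}$. These copies are equal, so $X(T)$ is a function of $\xi_{\subseteq T}$.

\section{Learning Exponential-Size Structures}

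\subsection{Truthful Learning for a Hereditary Property}

\begin{theorem}\label{thm:main}
There is $c>0$, depending only on $k$ and $|\Sigma|$, such that for every hereditary $\cP$ and $\varepsilon\in(0,1/2)$ there are constants $C_0$ and $Q\le(q_\cP(c\varepsilon)/\varepsilon)^{O(1)}$ with the following property. Suppose $\cD$ has an $(\varepsilon,\gamma)$-auditor that runs in time $s_1$ and outputs hypotheses of at most $s_2$ bits, where $s_1\ge s_2\ge\log N$. Let $\delta\in(0,1/2)$ and $N\ge C_0(s_2+\log(1/\delta))/\gamma^2$. Then there is a learner that receives samples from a structure $G^*$ on $[N]$, runs in time $C_0\cdot\poly(s_1,1/\gamma,\log(1/\delta))$, and outputs a circuit for a structure $H$ such that:
\begin{enumerate}
\item $H\in\cP$, for every input and every outcome of the randomness;
\item if $\dist(G^*,\cP)\le c\varepsilon$, then with probability at least $1-\delta$ the structure $H$ is $5\varepsilon$-indistinguishable from $G^*$ w.r.t.\ $\cD$;
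\item the circuit makes at most $Q/\gamma^2$ evaluations of hypotheses, and its size is at most $2^Q+Q\cdot\poly(s_2,1/\gamma,\log(1/\delta))$.
\end{enumerate}
\end{theorem}

We first describe the labels that the learner uses. A \emph{layering} is a sequence $A_0,\dots,A_k$ of lists of rows of $[N]$. Let $W:\binom{[N]}k\to\Gamma$ take values in a finite set. For a transversal $T$ with $|T|\le k$, the \emph{view} $\omega_T$ lists the values of $W$ on all transversal $k$-sets formed from $T$ and the rows in $A_{|T|},\dots,A_k$. The list is indexed by positions, so its format depends only on $b(T)$ and the sizes of the layers. Smaller sets see more rows.

For a $k$-set $K$, let $\alpha(K)$ record $W(K)$, the buckets of the vertices of $K$, and the views of its transversal subsets.

\begin{lemma}[Truthful simulation]\label{lem:key}
Fix $\cP$, $\Gamma$, $\varepsilon\in(0,1/2)$ and $R\in\bN$. There are $N_0$ and positive integers
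\[
B,\ w,\ L_0,\dots,L_k\ \le\ \big(q_\cP(\varepsilon)R\log(2|\Gamma|)/\varepsilon\big)^{O(1)}
\]
such that the following holds for $N\ge N_0$. Take any $G\in\cP$ on $[N]$, any $W$, and any layering with $|A_j|\le(R-1)L_j$. Extend each $A_j$ by $m_j$ independent uniform rows, where the $m_j\in\{0,\dots,L_j-1\}$ are independent and uniform. Then one can choose a safe table $\Phi$, depending on the extended layering, such that
\[
\E\ \tv\big((\alpha(K),H[K]),\ (\alpha(K),G[K])\big)=O(\varepsilon).
\]
Here $H$ is the output of $\Phi$ on the labels $(\omega_T,u_T)$, where $u_\emptyset=0$ and the other $u_T\in\{0,1\}^w$ are independent uniform \emph{seeds}. The expectation is over the layering, and the two laws are over a uniform $k$-set $K$ and the seeds.
\end{lemma}

We prove Lemma~\ref{lem:key} in Section~\ref{sec:tables}. The next lemma keeps the tables independent of $\gamma$.

\begin{lemma}\label{lem:boost}
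Given samples of $\rho:\binom{[N]}k\to\cC$, one can find in time $\poly(s_1,1/\gamma,\log(1/\delta'))$ a function $d:\binom{[N]}k\to\cC$, computed from $O(\gamma^{-2})$ hypotheses, with the following guarantee. If $|\ip{a_D}\rho|>3\varepsilon$ for some $D\in\cD$, then $\ip d\rho\ge\varepsilon^2/(2\lambda)$ with probability at least $1-\delta'$.
\end{lemma}
\begin{proof}
Start with $d=0$. Run the auditor on $(\rho-d)/2$ logarithmically many times, and estimate $\ip g{\rho-d}$ within $\gamma/2$ for each output $g$. If some estimate is at least $3\gamma/2$, replace $d$ by the pointwise Euclidean projection of $d+(\gamma/\lambda)g$ onto $\cC$ and repeat. Otherwise stop.

Assume that all estimates and repeated audits succeed. An update has $\ip g{\rho-d}\ge\gamma$ and $\|g\|^2\le\lambda$, so it decreases $\|\rho-d\|^2$ by at least $\gamma^2/\lambda$. There are thus at most $2\lambda/\gamma^2$ updates, and we never allow more. At the end, $|\ip{a_D}{\rho-d}|\le2\varepsilon$ for all $D$. Under the hypothesis of the lemma some $D$ then has $|\ip{a_D}d|>\varepsilon$, so $\|d\|^2\ge\varepsilon^2/\lambda$. Finally, $\|\rho-d\|^2\le\|\rho\|^2$ gives $\ip d\rho\ge\|d\|^2/2$.
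\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $p^*=p_{G^*}$, $\beta=\varepsilon^2/(12\lambda)$ and $R=\lfloor2/\beta^2\rfloor+1$. The learner maintains a layering, initially empty, and a function $W$ with $R$ slots, initially zero. Each slot holds a vector in $[-1,1]^\Pi$ whose entries are multiples of $\beta$. This determines $\Gamma$. Take the parameters of Lemma~\ref{lem:key} with accuracy $c\varepsilon$. Only finitely many label formats can arise, and the lists of safe tables for them are built into the learner.

For given $W$ and layering, let $\bar p(K)=\E[p^*(K)\mid\alpha(K)]$. For a table $\Phi$, let $y_\Phi(K)$ be the distribution of its output on $K$ under independent seeds. This is a known function of $\alpha(K)$. Define
\[
\Delta(\Phi)=\tfrac12\E_K\|y_\Phi(K)-\bar p(K)\|_1 ,
\]
which is the total variation distance in Lemma~\ref{lem:key} with $G^*$ in place of $G$.

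\paragraph{Learning algorithm.} Repeat the following for at most $R$ rounds.
\begin{enumerate}
\item Draw $O(\log(R/\delta))$ independent random extensions of the layering. For each, estimate the law of $(\alpha(K),G^*[K])$ within total variation $\beta/4$. This gives a predictor $\hat p$ with $\E_K\|\hat p(K)-\bar p(K)\|_1\le\beta$, and every $\Delta(\Phi)$ within $\beta/2$. Keep the extension and the safe table $\Phi$ with the smallest estimate.
\item Apply Lemma~\ref{lem:boost} to $p^*-\hat p$ to obtain $d$. Estimate $\ip d{p^*-\hat p}$ within $\beta$. If the estimate is below $5\beta$, or this is round $R$, stop.
\item Round the entries of $d$ toward zero to multiples of $\beta$. Store the result $d'$ in the next slot of $W$.
\end{enumerate}

\paragraph{Implementation.} Let $m=s_2+\lceil\log_2(1/\delta)\rceil+2$. Draw the seeds $u_T$ for $T\ne\emptyset$ from a $2^{k+1}m$-wise independent hash family. Output the circuit that applies the last $\Phi$ to the labels $(\omega_T,u_T)$.

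\medskip
Item 1 holds because $\Phi$ is safe. An entry reads at most $(BR\sum_jL_j+r)^k$ values of $W$, and each takes $O(R/\gamma^2)$ evaluations of hypotheses. The input to $\Phi$ has length polynomial in the same parameters and $w$. This gives item 3. The number of values of $\alpha$ and the number of tables do not depend on $N$, $\gamma$ or $\delta$, which gives the running time.

For item 2, apply Lemma~\ref{lem:key} to a member $G$ of $\cP$ nearest to $G^*$. We have $G[K]\ne G^*[K]$ with probability at most $\binom krc\varepsilon$. For small enough $c$, Markov's inequality shows that each extension admits a safe table with $\Delta\le\varepsilon/4$ with probability at least $1/2$. With probability at least $1-\delta/2$, every round draws such an extension and all estimates and audits succeed. Assume this from now on. Then $\Delta(\Phi)\le\varepsilon/4+\beta$ in every round.

Suppose that the estimate in Step 2 is at least $5\beta$. Replacing $\hat p$ by $\bar p$ costs at most $\beta$, and rounding costs at most $2\beta$, so $\ip{d'}{p^*-\bar p}\ge\beta$. Let $\bar p'$ be the conditional expectation of $p^*$ given any information that determines both $\alpha(K)$ and $d'(K)$. The function $\alpha$ of the next round is of this kind. Then $\ip{d'}{\bar p'-\bar p}\ge\beta$ and $\|d'\|^2\le2$, so
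\[
\|\bar p'\|^2-\|\bar p\|^2=\|\bar p'-\bar p\|^2\ge\beta^2/2.
\]
These squared norms lie in $[0,1]$, so this cannot happen $R$ times. The last estimate is therefore below $5\beta$, and $\ip d{p^*-\hat p}<6\beta=\varepsilon^2/(2\lambda)$. By Lemma~\ref{lem:boost}, for every $D\in\cD$,
\begin{equation}\label{eq:pred}
|\ip{a_D}{p^*-y_\Phi}|\le3\varepsilon+\beta/2+\Delta(\Phi)\le4\varepsilon.
\end{equation}

It remains to compare $H$ with $y_\Phi$. Fix a hypothesis $g$, and write $Y=\ip g{p_H-y_\Phi}=\E_KY_K$. Each $Y_K\in[-2,2]$ has mean zero and depends only on the seeds of nonempty subsets of $K$. Hence $Y_{K_1}\cdots Y_{K_{2m}}$ has mean zero if some $K_i$ is disjoint from all the others. If no $K_i$ is, then at least $m$ of the $2mk$ vertices, listed one by one, repeat an earlier vertex. For independent uniform $K_i$ this has probability at most $\binom{2mk}m(4mk/N)^m$. Thus $\E Y^{2m}\le(O(m/N))^m$, and for large $C_0$ we get $\Pr[|Y|\ge\gamma]\le2^{-m}$.

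There are fewer than $2^{s_2+1}$ hypotheses. So, with probability at least $1-\delta/2$, none of them has correlation at least $\gamma$ with $p_H-y_\Phi$. The guarantee of the auditor, applied to this function, then forces $|\ip{a_D}{p_H-y_\Phi}|\le\varepsilon$ for all $D\in\cD$. Together with \eqref{eq:pred}, this proves item 2.
\end{proof}

\begin{corollary}[Regularity inside a hereditary property]\label{cor:ttv}
Fix $\cP,k,\varepsilon$. For every $G\in\cP$ on $[N]$ and every $s\ge\log N$, there is $H\in\cP$ of circuit size $\poly(s)$ that is $\varepsilon$-indistinguishable from $G$ to all circuits of size $s$.
\end{corollary}
\begin{proof}
Exhaustive search over the functions $\pm a_D$ is an $(\varepsilon/5,\varepsilon/10)$-auditor with $s_2=O(s\log s)$. The size bound in Theorem~\ref{thm:main} does not depend on $s_1$. If $N$ is too small for that theorem, then $G$ itself has circuit size $\poly(s)$.
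\end{proof}

\subsection{Learning Without Knowing the Property}

\begin{theorem}\label{thm:unknown}
Fix $\ell\ge k$ and $\varepsilon\in(0,1/2)$. Make the assumptions of Theorem~\ref{thm:main} on $\cD$ and $N$, with a constant $C_0$ that depends only on $\ell,\Sigma,\varepsilon$. There is a learner, with the same form of running time, that receives pairs $(K,G^*[K])$ for uniform $\ell$-sets $K$ and an arbitrary $G^*$. With probability at least $1-\delta$, it outputs a circuit for a $5\varepsilon$-indistinguishable structure all of whose $\ell$-vertex restrictions occurred in the samples.
\end{theorem}
\begin{proof}
For a set $\cF$ of structures on $[\ell]$, let $\cP_\cF$ consist of the structures whose $\ell$-vertex restrictions all lie in $\cF$. There are finitely many $\cF$. Choose $q\ge\ell$ so that Theorem~\ref{thm:test} applies at distance $c\varepsilon$ to every infinite $\cP_\cF$, and so that no finite $\cP_\cF$ has a member on $q$ vertices.

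Let $\cF$ be the set of patterns seen in a large constant times $\log(1/\delta)$ samples. With probability at least $1-\delta/2$, the unseen patterns have total density at most $1/(2\binom q\ell)$ in $G^*$. Then a uniform $q$-vertex restriction of $G^*$ lies in $\cP_\cF$ with probability at least $1/2$. So $\cP_\cF$ is infinite and $\dist(G^*,\cP_\cF)\le c\varepsilon$. Run the learner of Theorem~\ref{thm:main} for $\cP_\cF$ with failure probability $\delta/2$.
\end{proof}

\section{Constructing Safe Tables}\label{sec:tables}

We prove Lemma~\ref{lem:key} in four steps, beginning with labels that follow a product law exactly.

\subsection{Step 1: Safe Tables for Product Laws}

\begin{lemma}\label{lem:safe}
Let $B\ge r^2$, let $\kappa$ be a positive product law, and let $\Psi$ be a table with
\[
\liminf_{n\to\infty}\E\dist(\Psi[\bM_n],\cP)\le\zeta.
\]
Then some safe table $\Phi$ on the same label sets satisfies $\E\dist(\Phi[\bM_1],\Psi[\bM_1])\le2\zeta$.
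\end{lemma}

We may assume $|Z_\emptyset|=1$. Indeed, a labelled set has only one label on $\emptyset$, so we can build a table for each value separately. The average of the conditional lower limits is at most $\zeta$.

The proof uses three claims. The first passes to a limit in which the order inside each bucket is irrelevant to transversal sets.

\begin{claim}\label{cl:limit}
There is a random pair $(\bM,H)$ on $[B]\times\bN$ such that:
\begin{enumerate}
\item $\bM$ is generated by $\kappa$, and almost surely every finite restriction of $H$ lies in $\cP$;
\item $\bM$, together with the values of $H$ on transversal sets, is separately exchangeable;
\item on each row, the expected distance between $H$ and $\Psi[\bM]$ is at most $2\zeta$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $H_n\in\cP$ be nearest to $\Psi[\bM_n]$. The \emph{error} of a row is the expected distance between these two structures on that row. At least half of the $r$-sets are transversal. So, along a subsequence of $n$, the average error is at most $2\zeta+o(1)$.

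Fix $m$. By Markov's inequality, the rows with error at most $2\zeta+1/m$ have density bounded away from zero. By (T1) they contain arbitrarily large boxes. Partition the possible laws of the restriction of $(\bM_n,H_n)$ to a box of side $m$ into finitely many classes of total variation diameter at most $1/m$. By (T2), there is a box of side $2m$, consisting of such rows, whose sub-boxes of side $m$ all have laws in one class. Take the law on its first $m$ vertices in each bucket, and let $m\to\infty$ along a subsequence on which all finite marginals converge. The limit satisfies items 1 and 3.

Any subset of the first $m$ vertices of a side is an initial segment of an $m$-subset of that side. Hence the limit law is unchanged when a bucket is replaced by a subsequence. For bucket $i$, apply (T4) to the sequence whose $t$-th term lists all values on transversal sets that contain $(i,t)$ or miss bucket $i$. This gives item 2.
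\end{proof}

By (T5), we may write $\bM(T)=f_{b(T)}(\xi_{\subseteq T})$ and $H(e)=h_{b(e)}(\xi_{\subseteq e})$ for transversal $T$ and $e$. The next claim says that the lower variables $\xi$ predict a label no better than the lower labels do.

\begin{claim}\label{cl:bias}
Let $T$ be transversal with $1\le|T|\le r$, let $S=b(T)$, and let $a\in Z_S$. Almost surely,
\[
\Pr[\bM(T)=a\mid\xi_{\subsetneq T}]=\kappa_S\big(a\mid(\bM(I))_{I\subsetneq T}\big).
\]
\end{claim}
\begin{proof}
Let $j=|T|$ and $Y_T=\one[\bM(T)=a]-\kappa_S(a\mid(\bM(I))_{I\subsetneq T})$. Let $U_T$ be a product of $j$ indicators, one for each $v\in T$, where the indicator for $v$ is a measurable function of $\xi_{\subseteq T\setminus\{v\}}$. Use the same functions for all $n^j$ sets $T$ with $b(T)=S$ among the first $n$ vertices of each bucket. Then $\E[Y_TU_T]$ equals the expectation of $n^{-j}\sum_TY_TU_T$.

Given all labels of smaller sets, the $Y_T$ are independent, have mean zero, and lie in $[-1,1]$. The function $T\mapsto U_T$ always belongs to a fixed family of at most $2^{jn^{j-1}}$ functions. By Hoeffding's inequality and a union bound, the expected maximum of $|n^{-j}\sum_TY_TU_T|$ over this family tends to zero. Hence $\E[Y_TU_T]=0$. The events $\{U_T=1\}$ are closed under intersection and generate the $\sigma$-algebra of $\xi_{\subsetneq T}$, so $\E[Y_T\mid\xi_{\subsetneq T}]=0$.
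\end{proof}

A \emph{partial table} is defined only on the types of transversal $r$-sets. A coloring of the transversal $r$-sets of a labelled set is \emph{completable} if it extends to a member of $\cP$.

\begin{claim}\label{cl:partial}
There is a partial table $\Theta$ such that $\E\dist(\Theta[\bM_1],\Psi[\bM_1])\le2\zeta$ and $\Theta[M]$ is completable for every labelled set $M$.
\end{claim}
\begin{proof}
Give each transversal $T\subseteq[B]\times\bN$ of size at most $r$ an independent infinite sequence of independent uniform numbers, called its \emph{stack}. Let $M$ be a labelled set placed on finitely many of these vertices. Define $\xi^M_T$ by induction on $|T|$, as the first entry $y$ of the stack of $T$ with
\[
f_{b(T)}(\xi^M_{\subsetneq T},y)=M(T).
\]
Inductively, the variables already chosen have a law that is absolutely continuous w.r.t.\ the uniform law. So Claim~\ref{cl:bias} applies to them, and each entry is accepted with probability $\kappa_{b(T)}(M(T)\mid(M(I))_{I\subsetneq T})>0$. Thus $\xi^M$ is almost surely well defined, and its density is
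\[
\prod_T\frac{\one[f_{b(T)}(\xi_{\subseteq T})=M(T)]}{\kappa_{b(T)}(M(T)\mid(M(I))_{I\subsetneq T})}
=\frac{\one[\bM\text{ agrees with }M]}{\Pr[\bM\text{ agrees with }M]}.
\]
Therefore $H^M(e):=h_{b(e)}(\xi^M_{\subseteq e})$ has the law of the transversal part of $H$, conditioned on $\bM$ agreeing with $M$. In particular, $H^M$ is almost surely completable.

The value $H^M(e)$ depends only on the type of $e$ and the stacks of the subsets of $e$. So the stacks inside a row $v$ define a random partial table $\Theta_v$, and $H^M$ agrees with $\Theta_v[M]$ on every $r$-set of $M$ contained in $v$. Take $\bM_1$ independent of the stacks. Item 3 of Claim~\ref{cl:limit} gives $\E\dist(\Theta_v[\bM_1],\Psi[\bM_1])\le2\zeta$. Hence some value $\Theta$, taken by $\Theta_v$ with probability $\theta>0$, satisfies the required distance bound.

For every $n$, with positive probability at least a $\theta$ fraction of the rows $v\in[n]^B$ have $\Theta_v=\Theta$. Given $M$, it follows from (T1) that there is a fixed box, large enough to hold $M$, all of whose rows have $\Theta_v=\Theta$ with positive probability. Place $M$ in that box, respecting its order. Then $H^M=\Theta[M]$ with positive probability, while $H^M$ is completable almost surely. So $\Theta[M]$ is completable.
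\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
All $r$-sets of $\bM_1$ are transversal, so it suffices to extend $\Theta$ to a safe table.

Fix a labelled set $M$. Encode it as an ordered system with one set of vertices for each bucket, and one $|S|$-uniform hypergraph for each $S\ne\emptyset$ and $a\in Z_S$. Let $C$ be given by (T3). We turn $C$ into a labelled set $C'$. Delete the vertices that do not lie in exactly one bucket, and sort the rest by bucket, keeping the order inside each bucket. A transversal set keeps its label if it has exactly one valid label, and otherwise receives an arbitrary one. Every induced ordered copy of $M$ in $C$ is unchanged by these operations.

Complete $\Theta[C']$ to a member of $\cP$, and color the remaining $r$-sets of $C$ arbitrarily. By (T3), on some copy of $M$ the color depends only on the type. By heredity, some table $\Phi_M$ extending $\Theta$ satisfies $\Phi_M[M]\in\cP$.

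There are finitely many extensions of $\Theta$. If each of them failed on some labelled set, we could embed all these sets in one labelled set $M$, labelling the new subsets arbitrarily. By heredity every extension would fail on $M$, including $\Phi_M$. So one extension is safe.
\end{proof}

\subsection{Step 2: Random Rows Give an Approximate Product Law}

We need a slightly more abstract setting than that of Lemma~\ref{lem:key}. A \emph{partite array} has \emph{visible} values $W(T)\in\Gamma$ and \emph{hidden} values $G(T)\in\Sigma'$, indexed by the transversal $T\subseteq[B]\times\mathbb Z$ with $|T|\le k$. Each vertex also has a \emph{name}. All alphabets are finite, and unused values and names are constant. We require the law to be invariant under permuting the nonnegative indices in each bucket. Row $t$ is $[B]\times\{t\}$, and the negative rows are called \emph{frozen}. We identify $S\subseteq[B]$ with $S\times\{0\}$.

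Let $A_0,\dots,A_k$ be disjoint finite sets of nonzero rows. For $|S|\le k$, define two lists.
\begin{itemize}
\item The view $\omega_S$ lists the visible values on subsets of $S$ together with the rows of $A_j$, $j\ge|S|$. The view $\omega_\emptyset$ also lists the names in all these rows.
\item The hidden label $\eta_S$ lists the hidden values on subsets of $S$ together with the rows of $A_j$, $j>|S|$.
\end{itemize}
Let $\kappa'_S$ be the conditional law of $\omega_S$ given $\omega_{\subsetneq S}$. Let $\kappa''_S$ be that of $\eta_S$ given $(\omega_{\subseteq S},\eta_{\subsetneq S})$. Conditional laws on null events are arbitrary. Then $\kappa=\prod_S\kappa'_S\kappa''_S$ is a product law for the labels $(\omega_S,\eta_S)$, now on sets of size up to $k$.

\begin{lemma}\label{lem:pin}
Given $B\ge k$, $R\in\bN$ and $\delta\in(0,1/2)$, there are $L_0,\dots,L_k\le(BR\log(2|\Gamma||\Sigma'|)/\delta)^{O(1)}$ such that the following holds for every partite array. Let $A_j$ consist of at most $(R-1)L_j$ fixed frozen rows and $m_j$ positive rows. On average over independent uniform $m_j\in\{0,\dots,L_j-1\}$, the law of $(\omega,\eta)$ is within total variation $\delta$ of $\kappa$.
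\end{lemma}
\begin{proof}
Going downward from $j=k+1$, define
\[
h_j=\Big(BR\sum_{i=j}^kL_i+B+1\Big)^k\ln(2|\Gamma||\Sigma'|),\qquad L_{j-1}=\big\lceil(B+1)^kh_j/\delta^2\big\rceil .
\]
These numbers have the stated size. If $|S|=j$, then $\eta_S$ has entropy at most $h_{j+1}$, and for $j\ge1$ the view $\omega_S$ has entropy at most $h_j$.

List the sets $S$ by nondecreasing size, and write $<S$ for those preceding $S$. By the chain rule, the relative entropy of the true law w.r.t.\ $\kappa$ is
\begin{equation}\label{eq:kl}
\sum_S\big[\ent(\omega_S\mid\omega_{\subsetneq S})-\ent(\omega_S\mid\omega_{<S})\big]
+\sum_S\big[\ent(\eta_S\mid\omega_{\subseteq S},\eta_{\subsetneq S})-\ent(\eta_S\mid\omega,\eta_{<S})\big].
\end{equation}
Fix $S$ of size $j$. Form a \emph{special row} from the vertices $(i,0)$ with $i\notin S$, and from unused positive vertices in the buckets of $S$. By exchangeability, adding it to a layer has the same effect on the law of $(\omega_{\subseteq S},\eta_{\subseteq S})$ as adding an unused positive row.

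For the second sum, fix all layer sizes but $m_j$, and let $F(m_j)=\ent(\eta_S\mid\omega_{\subseteq S},\eta_{\subsetneq S})$. Add the special row to $A_j$. This leaves $\eta_S$ unchanged. For every $T$, the enlarged view of $T\cap S$ sees the special row and all the rows seen by $T$, so it determines the original $\omega_T$. If $T$ precedes $S$, then $|T\cap S|<j$, and in the same way the enlarged hidden label of $T\cap S$ determines the original $\eta_T$. Therefore
\[
F(m_j+1)\le\ent(\eta_S\mid\omega,\eta_{<S}).
\]
The term for $S$ is thus at most $F(m_j)-F(m_j+1)$. Its average over $m_j$ telescopes to at most $h_{j+1}/L_j$.

In the first sum, the term for $\emptyset$ is zero. For $j\ge1$, add the special row to $A_{j-1}$. This leaves $\omega_S$ unchanged, and the enlarged views of the proper subsets of $S$ determine the original $\omega_{<S}$. The same argument bounds the average term by $h_j/L_{j-1}$.

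Each sum has at most $(B+1)^k$ terms, so the average of \eqref{eq:kl} is at most $2\delta^2$. Pinsker's and Jensen's inequalities finish the proof.
\end{proof}

\paragraph{Sampling the hidden labels.}
Suppose that the law of $(\omega,\eta)$ is within $\delta$ of $\kappa$. Starting from the true views, generate labels $\hat\eta_S$ by the kernels $\kappa''_S$, using independent seeds $u_S$. Then $\hat\eta_S$ is a function of $(\omega_{\subseteq S},u_{\subseteq S})$. The law of $\omega$ is within $\delta$ of $\prod_S\kappa'_S$. Hence $(\omega,\hat\eta)$ is within $\delta$ of $\kappa$, and within $2\delta$ of $(\omega,\eta)$.

Applying these functions to every transversal set turns any set labelled by pairs $(\omega,u)$ into one labelled by pairs $(\omega,\hat\eta)$. The new type of an $r$-set depends only on its old type. So a safe table for the labels $(\omega,\eta)$ gives, by composition, a safe table for the labels $(\omega,u)$. We may also \emph{fix the seeds}, using one constant $u_S$ for all sets with bucket set $S$. This gives a safe table on views alone. By averaging, the constants can be chosen so as not to increase the expectation of any given loss on row $0$.

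\subsection{Step 3: Every Hereditary Property Is Testable}

This step shows that our bounds are finite. For unordered structures and for ordered graphs it is known \cite{AS08,RS,AT,ABF}.

\begin{theorem}\label{thm:test}
For every hereditary $\cP$ and $\varepsilon>0$, the following holds for all large $q$. If $X$ has at least $q$ vertices and a uniform $q$-vertex restriction of $X$ lies in $\cP$ with probability at least $1/3$, then $\dist(X,\cP)\le\varepsilon$.
\end{theorem}
\begin{proof}
Suppose that there are counterexamples $X_q$ on $[n_q]$ for arbitrarily large $q$. For fixed $j$, one can couple $\lfloor q/j\rfloor$ independent uniform $j$-sets to lie inside a uniform $q$-set. So a uniform $j$-vertex restriction of $X_q$ lies in $\cP$ with probability at least $3^{-1/\lfloor q/j\rfloor}$, which tends to $1$.

Let $x_1,x_2,\dots$ be independent uniform \emph{positions} in $[0,1]$. Read $X_q$ at the vertices $\lceil n_qx_t\rceil$, using a fixed symbol when vertices collide. Along a subsequence, the positions and this array converge in law to an exchangeable pair $(x,X)$. Almost surely, every finite part of $X$, ordered by position, lies in $\cP$.

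Apply (T5) to $(x,X)$. Given $\xi_\emptyset$, the positions are independent and identically distributed, and by the law of large numbers they are still uniform. We may therefore draw $x_t$ first and generate $\xi_{\{t\}}$ from its conditional law, using a fresh uniform variable. After renaming, we have
\[
X(e)=f\big((x_t)_{t\in e},\xi_{\subseteq e}\big),
\]
where all $x_t$ and $\xi_T$ are independent and uniform, and $e$ is listed in order of position.

Let $\zeta=\min(\varepsilon,1)/13$. For some $B\ge r^2/\zeta$, there is a function constant on the cells of the grid of side $1/B$ that differs from $f$ with probability at most $\zeta$. Define an array on $[B]\times\{0,1,\dots\}$ by the displayed formula, with the position of $(i,t)$ uniform in $((i-1)/B,i/B]$. Its finite marginals are those of $(x,X)$, conditioned on events of positive probability. Label each transversal $T$ of size at most $r$ by $\lceil B\xi_T\rceil$. These labels are uniform and independent, even after sorting by position. The step function defines a table $\Psi$ on transversal types, which we extend arbitrarily.

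On a row, the expected distance between the output of $\Psi$ and $X$ is at most $2\zeta$. Non-transversal sets have density at most $\zeta$, so $\E\dist(\Psi[\bM_n],\cP)\le3\zeta$ for every $n$. Lemma~\ref{lem:safe} gives a safe table whose output on row $0$ has expected distance at most $8\zeta$ from $X$.

Now apply Lemma~\ref{lem:pin} with $k=r$, $R=1$ and $\delta=\zeta$, taking $X$ as visible and these labels as hidden. Choose good layer sizes, sample the hidden labels, and fix the seeds. We obtain a safe table on views of $X$ whose output on row $0$ has expected distance at most $10\zeta$ from $X$. This expectation involves only finitely many rows. It is therefore the limit of the same expectation for uniform rows of $X_q$. By Claim~\ref{cl:strat}, applying the table to all of $X_q$ gives a member of $\cP$ at expected distance at most $12\zeta+o(1)<\varepsilon$. This is a contradiction.
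\end{proof}

\subsection{Step 4: Safe Tables with Polynomially Many Queries}

Fix $\varepsilon\in(0,1/2)$. By repetition, for some $q=O(q_\cP(\varepsilon)\log(1/\varepsilon))$ and all large sizes, there are tests for distance $\varepsilon$ that use $q$ vertices and err with probability at most $\varepsilon$. Put $B=\lceil\max(q,k)^2/\varepsilon\rceil$.

Let $\mathcal L_n$ be the convex hull of the laws of uniform $q$-vertex restrictions of $n$-vertex members of $\cP$. These sets are compact and nonempty, and by heredity they decrease with $n$. Choose $N_0\ge B^2$ so that every point of $\mathcal L_{N_0}$ is within total variation $\varepsilon$ of $\bigcap_n\mathcal L_n$.

\begin{lemma}\label{lem:sim}
Let $(\omega_S,\eta_S)_{S\subseteq[B],|S|\le k}$ be within total variation $\delta$ of a law $\prod_S\kappa'_S\kappa''_S$ of the form in Step~2. Suppose that for $|S|=r$ the label $\eta_S$ contains an entry $G_0(S)$. Suppose also that $G_0$ has the law of the restriction to a uniform row of a possibly random member of $\cP$ with at least $N_0$ vertices. Then there is a safe table for the labels $(\omega,u)$ whose output $H_0$ on $[B]$ satisfies
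\[
\tv\big((S,\omega_{\subseteq S},H_0[S]),\ (S,\omega_{\subseteq S},G_0[S])\big)=O(\varepsilon+\delta),
\]
where $S$ is a uniform $k$-subset of $[B]$. If each $\eta_S$ has at most $h$ bits, then seeds of $h+O(\log(B/\varepsilon))$ bits suffice.
\end{lemma}
\begin{proof}
Perturb the product law to a positive one, changing the law of the labels on one row by at most $\varepsilon$. Let $\bM_n$ be generated by its kernels for $|S|\le r$. Let $\Psi$ be the table that reads the entry $G_0(S)$ from the label of a transversal $r$-set, and is arbitrary on other types.

Consider the uniform $q$-vertex restrictions of four random structures: $\Psi[\bM_n]$, $\Psi[\bM_1]$, $G_0$, and the member of $\cP$. For large $n$, consecutive laws in this list are within $2q^2/B$, $\varepsilon+\delta$ and $2q^2/B$, by Claim~\ref{cl:strat} and the hypothesis. The last law is within $\varepsilon$ of $\mathcal L_{Bn}$. Hence the test for size $Bn$ rejects $\Psi[\bM_n]$ with probability at most $7\varepsilon+\delta$. It rejects every structure at distance more than $\varepsilon$ from $\cP$ with probability at least $1/2$. Therefore
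\[
\E\dist(\Psi[\bM_n],\cP)\le15\varepsilon+2\delta.
\]

By Lemma~\ref{lem:safe}, some safe table agrees with $\Psi$ on all $r$-subsets of a uniform $k$-set of $\bM_1$, except with probability $O(\varepsilon+\delta)$. Compose it with the sampling of $\hat\eta$ from Step~2. With seeds of the stated length, rounding the kernels $\kappa''_S$ changes the sampled law by at most $\varepsilon$. Both $(\omega,\eta)$ and $(\omega,\hat\eta)$ are then within $O(\varepsilon+\delta)$ of the positive product law, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Form a partite array from $W$ and $G$. The given rows are frozen, the nonnegative rows are independent uniform rows of $[N]$, and the name of a vertex is its index in $[N]$. Take the $L_j$ from Lemma~\ref{lem:pin} with $\delta=\varepsilon$.

For fixed layer sizes, $\omega_\emptyset$ carries the same information as the extended layering $A$, and it determines $\eta_\emptyset$. The true law and the product law have the same marginal on $(\omega_\emptyset,\eta_\emptyset)$. So their total variation distance $\delta(A)$ conditioned on $A$ satisfies $\E\delta(A)\le\varepsilon$.

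Given $A$, row $0$ is still uniform, and we may apply Lemma~\ref{lem:sim} to the conditional law. The label of $\emptyset$ is now constant, so the table needs neither the names nor a seed on $\emptyset$. This gives error $O(\varepsilon+\delta(A))$ for a stratified $k$-set $K$. By Claim~\ref{cl:strat}, the same bound holds for a uniform $K$. Averaging over $A$ completes the proof.
\end{proof}

\section{Repairing Exponential-Size Structures}

The table in Lemma~\ref{lem:key} depends on the input. A minimax argument removes this dependence when the aim is to maximize a payoff. From now on $k=r$. Fix a finite set $\Gamma$ and a payoff $\pi:\Gamma\times\Sigma\to[0,1]$. For $W:\binom{[N]}r\to\Gamma$, let $\val_W(H)=\E_e\pi(W(e),H(e))$.

A \emph{rule} consists of layer sizes $m_0,\dots,m_r$ and a safe table on views. To apply it to $W$, draw the rows of the layering independently and uniformly, and apply the table to the resulting views.

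\begin{theorem}\label{thm:repair}
For every hereditary $\cP$ and $\varepsilon\in(0,1/2)$, there are $N_0$ and a distribution over finitely many rules with the following properties. For all $N\ge N_0$ and all $W$, the output $H$ always lies in $\cP$, and
\[
\E\val_W(H)\ge\max_{G\in\cP}\val_W(G)-O(\varepsilon).
\]
Each entry of $H$ is computed from $(q_\cP(\varepsilon)\log(2|\Gamma|)/\varepsilon)^{O(1)}$ nonadaptive queries to $W$. In particular, if $\Gamma=\Sigma$ and $\pi$ is the equality indicator, then $\E\dist(W,H)\le\dist(W,\cP)+O(\varepsilon)$.
\end{theorem}
\begin{proof}
Take $B$ and $N_0$ from Step~4, and the $L_j$ from Lemma~\ref{lem:pin} with $R=1$ and $\delta=\varepsilon$. There are finitely many rules with $m_j<L_j$, and all of them satisfy the query bound. By the minimax theorem, it suffices to consider a finitely supported distribution over inputs $(N,W)$ with $N\ge N_0$, and to find one rule that loses $O(\varepsilon)$ on average.

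Draw an input from this distribution, and let $G\in\cP$ maximize $\val_W$. Read $W$ and $G$ on independent uniform rows, with constant names. This is a partite array, since mixtures of separately exchangeable laws are separately exchangeable. Lemma~\ref{lem:pin} gives layer sizes for which Lemma~\ref{lem:sim} applies with $\delta=\varepsilon$. The view of an $r$-set contains its own value of $W$. So the resulting safe table has expected payoff on row $0$ within $O(\varepsilon)$ of that of $G$. Fix the seeds without decreasing this payoff. By Claim~\ref{cl:strat}, passing from stratified to uniform $r$-sets costs $O(\varepsilon)$.
\end{proof}

\section{Impossibilities}

\paragraph{Truthfulness Is as Hard as Testing.}
A \emph{black-box learner} receives samples from $G^*$ and oracle access to $a_D$ for one single-entry distinguisher $D$. It outputs an implementation, which computes each entry of a random structure from a shared seed and calls to the oracle. We require that the model is truthful on every input, and that it is $\varepsilon$-indistinguishable from $G^*$ with probability at least $0.9$ when $G^*\in\cP$. Let $c_\cP(\varepsilon)$ be the least $c\ge1$ such that, for all large $N$, some such learner uses at most $c$ samples and calls, and its implementation uses at most $c$ calls per entry.

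\begin{theorem}\label{thm:cost}
For every symmetric hereditary $\cP$ and $\varepsilon\in(0,1/6)$,
\[
\Omega\big(\varepsilon\,q_\cP(3\varepsilon)\big)\le c_\cP(\varepsilon)\le\big(q_\cP(\Omega(\varepsilon))/\varepsilon\big)^{O(1)}.
\]
The upper bound holds for every hereditary $\cP$.
\end{theorem}
\begin{proof}
For the lower bound we test a structure $X$. Run the learner with $G^*=X$ and the distinguisher that accepts $(e,\sigma)$ exactly when $\sigma=X(e)$. A sample or an oracle call costs one query to $X$. If $X\in\cP$, then with probability at least $0.9$ the model has $\E\dist(H,X)\le\varepsilon$. If $\dist(X,\cP)>3\varepsilon$, then truthfulness forces $\E\dist(H,X)>3\varepsilon$. We tell these cases apart by evaluating $O(1/\varepsilon)$ random entries with independent seeds. This tester makes $O(c_\cP(\varepsilon)/\varepsilon)$ queries, so $q_\cP(3\varepsilon)=O(c_\cP(\varepsilon)/\varepsilon)$.

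For the upper bound, let $W$ be $a_D$ rounded to a small constant multiple of $\varepsilon$. Apply Theorem~\ref{thm:repair} twice, with accuracy a small constant multiple of $\varepsilon$, to maximize and to minimize the acceptance probability. We obtain $H_+,H_-\in\cP$. By Markov's inequality, with probability at least $0.95$,
\[
\ip{a_D}{p_{H_-}}-\varepsilon/4\le\ip{a_D}{p_{G^*}}\le\ip{a_D}{p_{H_+}}+\varepsilon/4.
\]
Estimate these three acceptance probabilities within $\varepsilon/8$, with failure probability at most $0.05$. Output the mixture of $H_+$ and $H_-$ that best matches the estimate for $G^*$. Its error is at most $3\varepsilon/4$.
\end{proof}

For example, $c_\cP(\varepsilon)=\poly(1/\varepsilon)$ for colorability with any fixed number of colors, by \cite{GGR}. For triangle-freeness, $c_\cP(\varepsilon)\ge(1/\varepsilon)^{\Omega(\log(1/\varepsilon))}$, by \cite{Alo,AS04}.

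\paragraph{Few Queries Do Not Imply Polynomial Time in $1/\varepsilon$.}

\begin{theorem}\label{thm:np}
Suppose that $3$-colorability has a uniform black-box learner that works for all $N\ge2^{1/\varepsilon}$, and that the learner and its implementation run in time $\poly(\log N,1/\varepsilon)$. Then $\mathsf{NP}\subseteq\mathsf{BPP}$.
\end{theorem}
\begin{proof}
Given a graph on $v$ vertices, let $\varepsilon=1/(3v^2)$ and $N=v2^{3v^2}$. Let $X$ be its blow-up with parts of size $N/v$. If the graph is $3$-colorable, then so is $X$. Otherwise, in any $3$-coloring of $X$, every choice of one vertex per part spans a monochromatic edge. There are then at least $(N/v)^2$ monochromatic edges, so $X$ is at distance more than $3\varepsilon$ from being $3$-colorable. The tester in the proof of Theorem~\ref{thm:cost} separates these cases in time $\poly(v)$.
\end{proof}

\end{document}
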